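\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{main-theorem}[equation]{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{subsec}[equation]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\Kh}{\widehat{K}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\Nt}{\widetilde{N}}
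\newcommand{\It}{\widetilde{I}}
\newcommand{\Dt}{\widetilde{D}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\Ot}{\widetilde{\Omega}}
\newcommand{\Km}{\mathcal{K}}
\newcommand{\Kmt}{\widetilde{\mathcal{K}}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\Zm}{\mathcal{Z}}
\newcommand{\Exp}{\mathcal{E}}
\newcommand{\Expt}{\widetilde{\mathcal{E}}}
\newcommand{\htau}{\hat\tau}
\newcommand{\tl}{\mathfrak{t}}
\newcommand{\zl}{\mathfrak{z}}
\newcommand{\ml}{\mathfrak{m}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\fold}{fold}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\title[Real Galois cohomology of arbitrary groups]
{Galois cohomology of arbitrary real algebraic groups via Kac labelings}
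\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\GG$ be an algebraic group over $\R$, not assumed to be connected, reductive, or linear.
We describe in terms of Kac labelings the set $\Ho^1(\R,\GG)$, the component groups
of the real loci of the twists of $\GG$, and the maps in cohomology induced by arbitrary
homomorphisms. We deduce a mass formula for $\Ho^1(\R,\GG)$.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\begin{subsec}
The real forms of a complex variety, and the real orbits inside a complex orbit, are classified
by means of Galois cohomology sets $\Ho^1(\R,\GG)$; see Serre \cite[Sections I.5 and III.1]{Serre}.
In such problems $\GG$ is an automorphism group or a stabilizer. It is often disconnected,
and the automorphism group of a projective variety need not be linear, or even of finite type.
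In this article $\GG$ may be any group scheme locally of finite type over $\R$.
\end{subsec}

\begin{subsec}
Borel and Serre \cite{BS} computed $\Ho^1(\R,\GG)$ for compact groups.
For connected reductive groups, Borovoi \cite{B88} expressed it as a set of orbits of a Weyl group.
There are descriptions of the same kind for connected Lie groups, due to An and Wang \cite{AW},
and for quasi-connected reductive groups, due to Borovoi, Gornitskii, and Rosengarten \cite{BGR}.
Explicit results for simple groups were obtained by Adams and Ta\"\i bi \cite{AT}
and by Borovoi and Evenor \cite{BE}.

Building on work of Kac \cite{Kac} and of Onishchik and Vinberg \cite{OV},
Borovoi and Timashev replaced the Weyl group by a small group of symmetries of the affine Dynkin
diagram, acting on a set of Kac labelings. They did this for connected semisimple groups
in \cite{BT1}, and for connected reductive groups, hence for all connected linear groups,
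in \cite{BT2}. The component group $\pi_0\GG(\R)$ was computed in \cite{BT2} for connected linear
groups, and by Timashev \cite{Ti} for all connected groups.
For a general linear group, Borovoi and de Graaf \cite{BdG} gave a computer algorithm,
based on d\'evissage and nonabelian $\Ho^2$, that lists the cohomology classes.
To our knowledge, no description by Kac labelings has been given beyond connected linear groups.
\end{subsec}

\begin{subsec}
Our Main Theorem \ref{t:main} removes all hypotheses on $\GG$.
To each class $[c]\in\Ho^1(\R,\pi_0\GG)$ we attach an affine Dynkin diagram,
a finite set $\Km_c$ of Kac labelings of this diagram decorated with a central coordinate,
and a group $\Omega_c$ acting on the labelings by diagram automorphisms. We construct a bijection
\[
\bigsqcup_{[c]\in\Ho^1(\R,\pi_0\GG)}\Km_c/\Omega_c\isoto\Ho^1(\R,\GG)
\]
given by explicit cocycles. If $a$ is the cocycle of a labeling, then the stabilizer of this labeling
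in $\Omega_c$ is the component group $\pi_0({}_a\GG(\R))$ of the twisted group.
When $\GG$ is of finite type, $\Omega_c$ is finite, and both $\Km_c$ and $\Omega_c$ are given by
formulas in terms of a based root datum, a finite group acting on it, and a $2$-cocycle
(Proposition \ref{p:explicit}).
The set $\Ho^1(\R,\pi_0\GG)$ is taken as known. This cannot be avoided, since $\GG$ may be
any finite group.
\end{subsec}

\begin{subsec}
In \cite[Section 14]{BT1} the map in cohomology induced by a homomorphism is described
when the homomorphism has normal image; see also \cite{BT2}.
Theorem \ref{t:functor} describes it for every homomorphism.
This determines the real orbits and the number of real connected components of
any homogeneous space, which is not assumed to have a real point (Corollary \ref{c:hom}).

Knowledge of the stabilizers yields a mass formula (Theorem \ref{t:mass}).
For $\GG$ of finite type it implies the sharp bound
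\[
\sum_{[a]\in\Ho^1(\R,\GG)}\frac1{\#\pi_0({}_a\GG(\R))}\le 2^r,
\]
where $r$ is the dimension of a maximal algebraic torus of $\GG$.
For finite groups this is the bound of van der Geer and Yu \cite{GY}
on the weighted number of real forms of a variety.
By contrast, the unweighted number of classes is NP-hard to compute (Proposition \ref{p:NP}).
\end{subsec}

\begin{subsec}
The article is organized as follows.
In Sections \ref{s:inv} and \ref{s:compact} we regard cocycles as involutions in a Lie group
and pass to a maximal compact subgroup. At the level of cohomology sets this reduction is known;
see An, Liu, and Wang \cite{ALW}, and \cite{AT} for reductive groups.
Section \ref{s:Kac} recalls what we need about alcoves and defines the labelings.
In Sections \ref{s:cover} and \ref{s:action} we lift the conjugation action of the whole
disconnected group to the universal cover of a component, and we compute how the component group
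of the lifted group acts on the labelings. This replaces the d\'evissage.
For connected groups, the universal cover is used in \cite{Ti}, and component groups appear
as stabilizers of points of an alcove in Reeder \cite{Re} and in \cite{BT2}.
The main theorem is proved in Section \ref{s:main}.
Section \ref{s:functor} treats functoriality, Section \ref{s:mass} the mass formula,
and Section \ref{s:example} contains examples.
\end{subsec}

\begin{subsec}{\bf Notation and conventions.}
\begin{itemize}
\item $\Gamma=\mathrm{Gal}(\C/\R)=\{1,\gamma\}$.
\item An \emph{$\R$-group} is a group scheme $\GG$ locally of finite type over $\R$.
It is \emph{algebraic} if it is of finite type. We write $G=\GG(\C)$.
\item Lie groups are real and may have infinitely many components.
The identity component of $G$ is $G^0$, and $\pi_0G=G/G^0$.
\item $Z(G)$ is the center of $G$, and $\Zm_G(e)$ is the centralizer of $e$ in $G$.
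\item $\Stab_\Omega(x)$ is the stabilizer of a point $x$ in a group $\Omega$.
\end{itemize}
\end{subsec}

\section{Galois cohomology and involutions}\label{s:inv}

\begin{subsec}\label{ss:ext}
A \emph{$\Gamma$-extension} is a Lie group $\Gh$ with a continuous surjective homomorphism
$\Gh\to\Gamma$, whose kernel we denote by $G$. We set
\[
I(\Gh)=\{e\in\Gh\smallsetminus G\mid e^2=1\},\qquad \Ho(\Gh)=I(\Gh)/G,
\]
where $G$ acts by conjugation.

An $\R$-group $\GG$ defines the $\Gamma$-extension $\Gh=G\rtimes\Gamma$. For $a,g\in G$ we have
\[
(a\gamma)^2=a\cdot{}^\gamma a,\qquad g(a\gamma)g^{-1}=(g\,a\,{}^\gamma g^{-1})\gamma .
\]
Hence $a\mapsto a\gamma$ identifies the set of $1$-cocycles with $I(\Gh)$,
and $\Ho^1(\R,\GG)$ with $\Ho(\Gh)$. The group of real points of the twist of $\GG$
by a cocycle $a$ is
\[
{}_a\GG(\R)=\{g\in G\mid a\,{}^\gamma g\,a^{-1}=g\}=\Zm_G(a\gamma).
\]
We work with an arbitrary $\Gamma$-extension, because homogeneous spaces lead to
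extensions that need not split.
\end{subsec}

\begin{subsec}
Set $A=\pi_0G$ and $\Ah=\pi_0\Gh$. Then $\Ah$ is a discrete $\Gamma$-extension,
and for an $\R$-group we have $\Ho(\Ah)=\Ho^1(\R,\pi_0\GG)$.
An element $c\in I(\Ah)$ is a component of $\Gh$ such that $G^0\cup c$ is a subgroup.
Let $A_c$ be the centralizer of $c$ in $A$, let $N_c\subseteq G$ be the preimage of $A_c$,
and put $I_c=I(\Gh)\cap c$. An element of $G$ that conjugates some point of $c$ into $c$
lies in $N_c$. Therefore $\Zm_G(e)\subseteq N_c$ for $e\in c$, and
\begin{equation}\label{e:decomp}
\Ho(\Gh)=\bigsqcup_c I_c/N_c,
\end{equation}
where $c$ runs over a set of representatives of $\Ho(\Ah)$.

Until the end of Section \ref{s:action} we fix $c\in I(\Ah)$.
Everything constructed in these sections depends on $c$, even if the notation does not show it.
\end{subsec}

\section{Reduction to a maximal compact subgroup}\label{s:compact}

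\begin{theorem}[Cartan, Malcev, Iwasawa, Mostow; see {\cite[Theorem XV.3.1]{Hoch}}]\label{t:CMI}
Let $H$ be a Lie group with finitely many components. There exist a compact subgroup $U$
and $\Ad U$-stable subspaces $\ml_1,\dots,\ml_k$ of $\Lie H$ with the following properties.
Put $\ml=\ml_1\oplus\dots\oplus\ml_k$ and $\mu(\xi)=\exp\xi_1\cdots\exp\xi_k$ for $\xi\in\ml$.
Then the map
\[\ml\times U\to H,\qquad(\xi,u)\mapsto\mu(\xi)u\]
is a diffeomorphism, and every compact subgroup of $H$ is $H^0$-conjugate to a subgroup of $U$.
\end{theorem}

We apply this to $H=G^0\cup c$ and denote the maximal compact subgroup $U$ by $\Kh$.
The group $K=\Kh\cap G^0$ is connected and has index $2$ in $\Kh$,
and the inclusion $K\hookrightarrow G^0$ is a homotopy equivalence.

\begin{lemma}\label{l:path}
Let $e,e'\in\Kh$. Every point of the set $\{g\in G^0\mid geg^{-1}=e'\}$ can be joined
to a point of $K$ by a path inside this set.
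\end{lemma}

\begin{proof}
Write $g=\mu(\xi)k$ with $\xi\in\ml$ and $k\in K$. The equality $ge=e'g$ reads
\[\mu(\xi)\,ke=\mu(\Ad(e')\xi)\,e'k.\]
By Theorem \ref{t:CMI} it is equivalent to the two equalities $\Ad(e')\xi=\xi$ and $ke=e'k$.
Thus $\mu(t\xi)k$, $0\le t\le1$, is the required path.
\end{proof}

\begin{subsec}
A \emph{pinning} of $K$ consists of a maximal torus $T$, a basis $S$ of its root system,
and a unit vector in the root space of each $\alpha\in S$.
Here the root spaces lie in $\Lie K\otimes\C$, automorphisms of $K$ act on this space
$\C$-linearly, and lengths are defined by the Killing form.
The group $K/Z(K)$ acts simply transitively on the set of pinnings.

We fix a pinning, and we call an element of $\Gh$ \emph{pinned} if it normalizes $K$
and preserves the pinning. Each coset of $K$ in the normalizer of $K$ contains a pinned element,
unique up to $Z(K)$. Choose a pinned element
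\[\htau\in\Kh\smallsetminus K.\]
Then $\htau^2\in Z(K)$, so conjugation by $\htau$ is an automorphism $\tau$ of $K$ with $\tau^2=\mathrm{id}$.
\end{subsec}

\section{Lattices, affine Dynkin diagrams, and Kac labelings}\label{s:Kac}

\begin{subsec}
Let $\tl$ be the real Lie algebra of $T$. We have $\tl=\tl^\sss\oplus\zl$,
where $\tl^\sss$ lies in the derived algebra of $\Lie K$ and $\zl=\Lie Z(K)$.
The components of $\nu\in\tl$ are denoted by $\nu^\sss$ and $\nu^\zl$. Set
\[\Exp\colon\tl\to T,\quad \Exp(x)=\exp(2\pi x),\qquad X^\vee=\ker\Exp.\]
We regard a root $\alpha$ as the real linear form on $\tl$ such that $\Exp(x)$ acts on the root space
by $\exp(2\pi i\alpha(x))$; this differs from \cite{BT1} by a factor $i$.
Let $Q^\vee\subseteq P^\vee\subset\tl^\sss$ be the coroot and coweight lattices. Then
\[
\Xi:=\Exp^{-1}(Z(K))=P^\vee\oplus\zl,\qquad \Pi:=\pi_1(G^0)=\pi_1(K)=X^\vee/Q^\vee .
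\]
The subspaces of $\tau$-fixed vectors are denoted by $\tl_0$, $\tl_0^\sss$, and $\zl_0$.
We put $T_0=\Exp(\tl_0)$ and $\pr=\frac12(1+\tau)\colon\tl\to\tl_0$.
Let $W_0$ be the centralizer of $\tau$ in the Weyl group, and set
\[\Waff=\pr(Q^\vee)\rtimes W_0,\qquad C_0=\pr(P^\vee)/\pr(Q^\vee).\]
The group $\Waff$ acts on $\tl_0^\sss$ by affine isometries, and we let it act trivially on $\zl_0$.
\end{subsec}

\begin{subsec}\label{ss:diagram}
We recall the affine Dynkin diagram $\Dt$ of $(K,\tau)$ from \cite[Sections 9--12]{BT1}.
It has one connected component for each $\tau$-orbit of simple factors of $K$.
Its set of vertices $\St$ consists of linear forms on $\tl_0^\sss$, namely the set $\overline S$
of restrictions of simple roots and one extra vertex $\beta_0$ in each component.
In each component there is a linear relation $\sum m_\beta\beta=0$ with positive integers $m_\beta$.
If $\tau$ acts trivially on the corresponding factor, then $m_{\beta_0}=1$.
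Otherwise $m_{\beta_0}=2$ and all $m_\beta$ in the component are even.

The \emph{barycentric coordinates} of $x\in\tl_0^\sss$ are $x_\beta=\beta(x)$ for $\beta\in\overline S$
and $x_{\beta_0}=\beta_0(x)+1/m_{\beta_0}$. In each component $\sum m_\beta x_\beta=1$.
Let $\Delta\subseteq\tl_0^\sss$ be the set where all $x_\beta\ge0$.
\end{subsec}

\begin{proposition}[{\cite[Sections 7 and 9--12]{BT1}}]\label{p:alcove}
The group $\Waff$ is generated by the reflections in the hyperplanes $x_\beta=0$,
and each of its orbits in $\tl_0^\sss$ meets $\Delta$ exactly once.
The group $C_0$ acts by automorphisms of $\Dt$, and hence on $\Delta$ by permuting
the barycentric coordinates, in such a way that $x+\nu\in\Waff\cdot([\nu]\cdot x)$
for all $x\in\Delta$ and $\nu\in\pr(P^\vee)$.
\end{proposition}

The action of $C_0$ is listed type by type in loc.\ cit.
Let $K^\ssc$ be the universal cover of $[K,K]$, and let $\Exp^\ssc\colon\tl^\sss\to K^\ssc$
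be its scaled exponential map. We need two classical facts.
For the first see Mohrdieck and Wendt \cite{MW} or Meinrenken \cite[Section 2.2]{Me}.
The second is due to \'E.~Cartan; see Helgason \cite[Chapter VII, Theorem 8.2]{He}.

\begin{theorem}\label{t:classical}\
\begin{enumerate}
\item[\rm(i)] Every orbit of the action $v*y=\tau(v)yv^{-1}$ of $K^\ssc$ on itself
meets $\Exp^\ssc(\tl_0^\sss)$. For $x,x'\in\tl_0^\sss$, the points $\Exp^\ssc(x)$ and $\Exp^\ssc(x')$
lie in the same orbit if and only if $x'\in\Waff\cdot x$.
\item[\rm(ii)] The fixed point group of an involutive automorphism of $K^\ssc$ is connected.
\end{enumerate}
\end{theorem}

\begin{subsec}
A \emph{Kac labeling} of $\Dt$ is a family $p=(p_\beta)_{\beta\in\St}$ of nonnegative integers
with $\sum m_\beta p_\beta=2$ in each component. Let $\Km(\Dt)$ be the finite set of Kac labelings;
it has one element if $\Dt$ is empty. We denote by $x(p)\in\Delta$ the point with
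barycentric coordinates $p_\beta/2$.

Choose $\zeta\in\Xi$ with $\htau^{-2}=\Exp(\zeta)$, and set
\[\Lm=\{x\in\tl_0\mid 2x\in\zeta+X^\vee\}.\]
For $x\in\tl_0$ we have $(\htau\Exp(x))^2=\Exp(2x-\zeta)$, whence
\begin{equation}\label{e:L}
\htau\Exp(x)\in I_c\iff x\in\Lm .
\end{equation}
The set $\Lm$ is stable under translations by $\pr(X^\vee)$. It is also stable under $W_0$,
because the Weyl group acts trivially on $\Xi/Q^\vee$.

If $x\in\Lm$, then $2x^\sss\in P^\vee$, so the numbers $p_\beta=2x^\sss_\beta$ are integers
for $\beta\in\overline S$. They are integers for the extra vertices too,
since $m_{\beta_0}$ divides $2$ and all $m_\beta$ in its component.
Thus $x^\sss\in\Delta$ if and only if $p$ is a Kac labeling.
\end{subsec}

\begin{definition}\label{d:K}
The set of \emph{decorated Kac labelings} of $c$ is
\[\Kmt_c=\{(p,s)\in\Km(\Dt)\times\zl_0\mid 2x(p)+2s\in\zeta+X^\vee\}.\]
We identify it with $\Lm\cap(\Delta\times\zl_0)$ by $(p,s)\mapsto x(p)+s$.
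For $x\in\Lm$ we denote by $\fold(x)$ the unique point of $\Kmt_c$ in the $\Waff$-orbit of $x$.
\end{definition}

\section{Lifting the conjugation action to the universal cover}\label{s:cover}

\begin{subsec}
Let $\rho\colon\Gt\to G^0$ be the universal cover, with central kernel $\Pi$.
Since $K\hookrightarrow G^0$ is a homotopy equivalence, $\Kt=\rho^{-1}(K)$ is the universal cover of $K$,
that is, $\Kt=K^\ssc\times\zl$. Let $\Expt\colon\tl\to\Kt$ be the scaled exponential map.
Its kernel is $Q^\vee$, and $\rho^{-1}(Z(K))=\Expt(\Xi)$.

Conjugation by $g\in\Gh$ lifts to an automorphism $y\mapsto{}^gy$ of $\Gt$,
and ${}^{\rho(v)}y=vyv^{-1}$. We write $\tau(y)={}^{\htau}y$.
The square of $\tau$ is trivial on $\Kt$, though not necessarily on $\Gt$.
\end{subsec}

\begin{construction}
Consider the semidirect product $\Gt\rtimes G$, with multiplication
$(u,g)(u',g')=(u\cdot{}^gu',gg')$, and its closed subgroup
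\[\Nt=\{(u,g)\in\Gt\rtimes G\mid g\htau g^{-1}=\htau\rho(u)\}.\]
The projection $\Nt\to N_c$ is the pull-back of $\rho$ along the map
$g\mapsto\htau^{-1}g\htau g^{-1}$. Hence it is a surjective covering homomorphism with kernel $\Pi$.
We define
\[\Ot_c=\pi_0\Nt .\]
A direct computation shows that
\[j\colon\Gt\to\Nt,\qquad j(v)=\bigl(\tau^{-1}(v)\,v^{-1},\,\rho(v)\bigr)\]
is a homomorphism. It lifts $\rho$, so its image is open and connected. Thus $j(\Gt)=\Nt^0$.

An element of $\Nt$ lying over $G^0$ belongs to $\Pi\cdot j(\Gt)$, and
$\Pi\cap j(\Gt)=j(\Pi)=(1-\tau)\Pi$. We obtain an exact sequence
\begin{equation}\label{e:Omega}
1\to\Pi_\tau\to\Ot_c\to A_c\to1,\qquad
\Pi_\tau=X^\vee/\bigl(Q^\vee+(1-\tau)X^\vee\bigr).
\end{equation}

The group $\Nt$ acts on the manifold $\Gt$ by $(u,g)\cdot y=u\cdot{}^gy$. In particular,
\begin{equation}\label{e:j}
j(v)\cdot y=\tau^{-1}(v)\,y\,v^{-1}.
\end{equation}
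Finally, we define the covering map $\psi\colon\Gt\to c$ by $\psi(y)=\htau\rho(y)$,
and we put $\It=\psi^{-1}(I_c)$.
\end{construction}

\begin{lemma}\label{l:cover}
The map $\psi$ is equivariant with respect to $\Nt\to N_c$ and induces a bijection
$\It/\Nt\to I_c/N_c$. For $y\in\It$, the projection $\Stab_{\Nt}(y)\to\Zm_G(\psi(y))$
is an isomorphism of Lie groups.
\end{lemma}

\begin{proof}
For $(u,g)\in\Nt$ we have $g\,\htau\rho(y)\,g^{-1}=\htau\rho(u\cdot{}^gy)$, which is the equivariance.
The fibers of $\psi$ are the orbits of the kernel $\Pi$ of the surjection $\Nt\to N_c$,
which gives the bijection. The map of stabilizers has the continuous inverse
$g\mapsto(y\cdot{}^gy^{-1},g)$.
\end{proof}

\begin{proposition}\label{p:orbits}\
\begin{enumerate}
\item[\rm(i)] The map $\Expt$ induces a bijection $\Kmt_c=\Lm/\Waff\to\It/\Nt^0$.
\item[\rm(ii)] The stabilizer in $\Nt^0$ of every point of $\It$ is connected.
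\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Nt^0=j(\Gt)$, it suffices to consider the action \eqref{e:j} of $\Gt$.
If $y\in\It$, then $\psi(y)$ generates a finite subgroup of $G^0\cup c$, which is $G^0$-conjugate
to a subgroup of $\Kh$. Hence every $\Gt$-orbit in $\It$ meets $\Kt$.

Let $y,y'\in\Kt$, and suppose that $j(v)\cdot y=y'$. By Lemma \ref{l:path} there is a path $g_t$
in $G^0$ with $g_0\in K$, $g_1=\rho(v)$, and $g_t\psi(y)g_t^{-1}=\psi(y')$.
Lift it to a path $v_t$ in $\Gt$ with $v_1=v$. The path $j(v_t)\cdot y$ lies in a fiber of $\psi$,
so it is constant. Thus $j(v_t)\cdot y=y'$ for all $t$, and $v_0\in\Kt$.
It follows that $\It/\Gt=(\It\cap\Kt)/\Kt$. Taking $y'=y$, we see also that
$\Stab_{\Gt}(y)$ is connected whenever $\Stab_{\Kt}(y)$ is.

The action of $\Kt=K^\ssc\times\zl$ on itself is the product of two actions.
On $\zl$ it is $y\mapsto y+(\tau-1)v$. Here each orbit meets $\zl_0$ exactly once,
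and each stabilizer equals $\zl_0$. On $K^\ssc$ it is the action of Theorem \ref{t:classical}(i).
That theorem and \eqref{e:L} give (i).

Let $y=(y_1,y_2)\in\It\cap(K^\ssc\times\zl)$. The stabilizer of $y_1$ in $K^\ssc$ is the fixed point
group of the automorphism $v\mapsto y_1^{-1}\tau(v)y_1$. This automorphism is induced by
$\psi(y)^{-1}\in I_c$, so it is involutive. Now (ii) follows from Theorem \ref{t:classical}(ii).
\end{proof}

\section{The action on Kac labelings}\label{s:action}

By Proposition \ref{p:orbits}(i), the group $\Ot_c=\Nt/\Nt^0$ acts on $\Kmt_c$. We compute this action.

\begin{proposition}\label{p:action}
Every element of $\Ot_c$ has a representative $(\Expt(\nu),n)\in\Nt$ with $\nu\in\Xi$ and $n$ pinned.
For any such representative, $n$ induces an automorphism of $\Dt$, and the action on $\Kmt_c$ is
\begin{equation}\label{e:action}
(p,s)\longmapsto\bigl([\pr\nu^\sss]\cdot n(p),\ \ n(s)+\pr\nu^\zl\bigr),
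\end{equation}
where $[\pr\nu^\sss]\in C_0$ acts as in Proposition \ref{p:alcove}.
\end{proposition}

\begin{proof}
Let $(u,n)\in\Nt$. Since $n$ normalizes $G^0\cup c$, the group $n\Kh n^{-1}$ is $G^0$-conjugate to $\Kh$.
After multiplying $(u,n)$ by an element of $j(\Gt)$, we may assume that $n$ normalizes $\Kh$.
After a further multiplication by an element of $j(\Kt)$, we may assume that $n$ is pinned.
Then $\rho(u)=\htau^{-1}n\htau n^{-1}$ is a pinned element of $K$.
It is therefore central in $K$, and $u\in\Expt(\Xi)$.

Now let $(\Expt(\nu),n)$ be any representative as in the statement.
Since $n\htau n^{-1}\in\htau Z(K)$, the automorphism of $K$ defined by $n$ commutes with $\tau$.
It preserves $T$ and $S$, so it acts on $\Dt$, $\Delta$, and $\zl_0$. For $x\in\Kmt_c$ we have
\begin{align*}
(\Expt(\nu),n)\cdot\Expt(x)&=\Expt(\nu+n(x)),\\
j(\Expt(\nu/2))\cdot\Expt(\nu+n(x))&=\Expt(n(x)+\pr\nu).
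\end{align*}
Hence $x$ is sent to $\fold(n(x)+\pr\nu)$. By Proposition \ref{p:alcove} this is \eqref{e:action}.
\end{proof}

\begin{subsec}\label{ss:finite}
The group $\Lambda=X^\vee\cap\zl_0$ is a lattice of full rank in $\zl_0$.
By \eqref{e:action}, an element $\nu\in\Lambda$ acts on $\Kmt_c$ by $(p,s)\mapsto(p,s+\nu)$.
So $\Lambda$ embeds into $\Ot_c$ and acts freely. It is normal in $\Ot_c$, because conjugation by
$(\Expt(\nu),n)$ acts on $\Pi$ as $n$ does, and $n$ preserves $\Lambda$. We set
\[\Km_c=\Kmt_c/\Lambda,\qquad\Omega_c=\Ot_c/\Lambda .\]
Passing to these quotients changes neither the orbit set nor the stabilizers.

For given $p$, the condition in Definition \ref{d:K} determines $s$ modulo $\frac12\Lambda$.
Hence $\Km_c$ is finite: over each Kac labeling it has either $0$ or $2^{\dim\zl_0}$ elements.
From \eqref{e:Omega} we obtain an exact sequence
\begin{equation}\label{e:F}
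1\to F_c\to\Omega_c\to A_c\to1,\qquad F_c=X^\vee/\bigl(Q^\vee+(1-\tau)X^\vee+\Lambda\bigr).
\end{equation}
The group $F_c$ is finite, since the three lattices in the denominator span $\tl$.
\end{subsec}

\begin{subsec}\label{ss:datum}
Suppose that $A$ is finite, as it is for an algebraic group. Then the choices can be made for all $c$
at once. Let $U$ be a maximal compact subgroup of $\Gh$. We take $K=U^0$ and
$\Kh=U\cap(G^0\cup c)$, and we use one pinning for all $c$.
For each $h\in\Ah$ choose a pinned representative $n_h\in U$, with $n_1=1$, and take $\htau=n_c$.
These representatives define an action of $\Ah$ on the based root datum of $K$,
in which $c$ acts as $\tau$. We have
\[n_hn_{h'}=\Exp(f(h,h'))\,n_{hh'}\qquad\text{for some }f(h,h')\in\Xi,\]
and $f$ is a $2$-cocycle modulo $X^\vee$.
This way of encoding a disconnected compact group goes back to de Siebenthal \cite{dS}.
\end{subsec}

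\begin{proposition}\label{p:explicit}
In the situation of Subsection \ref{ss:datum} one can take $\zeta=-f(c,c)$.
The group $\Ot_c$ consists of the symbols $[\nu,h]$ with
\[h\in A_c,\qquad \nu\in\tau\bigl(f(h,c)-f(c,h)\bigr)+X^\vee,\]
where $\nu$ is taken modulo $Q^\vee+(1-\tau)X^\vee$. The multiplication is
\[[\nu,h]\cdot[\nu',h']=[\,\nu+h(\nu')+(1-\tau)f(h,h'),\ hh'\,],\]
and $[\nu,h]$ acts on $\Kmt_c$ by \eqref{e:action} with $h$ in place of $n$.
\end{proposition}

\begin{proof}
We have $\htau^2=\Exp(f(c,c))$. For $h\in A_c$ we have
\[n_h\htau n_h^{-1}=\Exp\bigl(f(h,c)-f(c,h)\bigr)\,\htau
=\htau\,\Exp\bigl(\tau(f(h,c)-f(c,h))\bigr).\]
So the stated condition on $\nu$ means that $(\Expt(\nu),n_h)\in\Nt$.
Let $[\nu,h]$ be the class of this pair. By \eqref{e:Omega} every element of $\Ot_c$ is of this form,
with exactly the stated ambiguity in $\nu$. Writing $f=f(h,h')$, we find
\begin{align*}
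(\Expt(\nu),n_h)(\Expt(\nu'),n_{h'})&=\bigl(\Expt(\nu+h(\nu')),\,\Exp(f)n_{hh'}\bigr)\\
&=j(\Expt(f))\cdot\bigl(\Expt(\nu+h(\nu')+(1-\tau)f),\,n_{hh'}\bigr).
\end{align*}
This gives the multiplication. The action is given by Proposition \ref{p:action}.
\end{proof}

\begin{remark}
The sequence \eqref{e:F} need not split. Let $\GG$ be the normalizer of the diagonal torus
in $\mathbf{SL}_{2,\R}$, with $A=\{1,h\}$, and let $c=\gamma$. Then $X^\vee=\Z$ and $\tau=-1$.
With $n_c=\gamma$ and $n_h$ real, we can take $f(h,c)=f(c,h)$ and $f(h,h)=\frac12$.
Hence $[0,h]^2=[1,1]$ is the nontrivial element of $F_c=\Z/2\Z$, and $\Omega_c\simeq\Z/4\Z$.
\end{remark}

\section{Main theorem}\label{s:main}

\begin{subsec}
We now let $c$ run over a set of representatives of $\Ho(\Ah)$. For each $c$ we have the element $\htau$,
the finite set $\Km_c$, and the group $\Omega_c$ acting on it by \eqref{e:action}.
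For $(p,s)\in\Km_c$ set
\[e(p,s)=\htau\,\Exp(x(p)+s)\in I_c .\]
If $\Gh=G\rtimes\Gamma$ comes from an $\R$-group, then $a(p,s)=e(p,s)\gamma\in G$ is a $1$-cocycle.
\end{subsec}

\begin{main-theorem}\label{t:main}
Let $\GG$ be any group scheme locally of finite type over $\R$.
\begin{enumerate}
\item[\rm(i)] The maps $(p,s)\mapsto a(p,s)$ induce a bijection
\[\bigsqcup_{[c]\in\Ho^1(\R,\pi_0\GG)}\Km_c/\Omega_c\isoto\Ho^1(\R,\GG).\]
\item[\rm(ii)] For $(p,s)\in\Km_c$ and $a=a(p,s)$ there is an isomorphism
\[\pi_0\bigl({}_a\GG(\R)\bigr)\isoto\Stab_{\Omega_c}(p,s).\]
\end{enumerate}
More generally, for any $\Gamma$-extension $\Gh$, the maps $(p,s)\mapsto e(p,s)$ induce a bijection
$\bigsqcup_c\Km_c/\Omega_c\to\Ho(\Gh)$, and $\pi_0\Zm_G(e(p,s))\simeq\Stab_{\Omega_c}(p,s)$.
\end{main-theorem}

\begin{proof}
By Subsection \ref{ss:ext} it suffices to prove the last assertion.
Subsection \ref{ss:finite}, Proposition \ref{p:orbits}(i), and Lemma \ref{l:cover} give bijections
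\[\Km_c/\Omega_c=\Kmt_c/\Ot_c\isoto\It/\Nt\isoto I_c/N_c,\]
whose composite sends the orbit of $(p,s)$ to that of $e(p,s)$.
Together with \eqref{e:decomp}, this proves the bijectivity.

Put $y=\Expt(x(p)+s)$ and $H=\Stab_{\Nt}(y)$. By Lemma \ref{l:cover} we have $H\simeq\Zm_G(e(p,s))$.
The stabilizer of the orbit $\Nt^0\cdot y$ in $\Ot_c$ is
\[H\Nt^0/\Nt^0\simeq H/(H\cap\Nt^0).\]
The subgroup $H\cap\Nt^0$ is open in $H$, and it is connected by Proposition \ref{p:orbits}(ii).
So it equals $H^0$, and the stabilizer is $\pi_0H$.
Explicitly, the component of $g\in\Zm_G(e(p,s))$ goes to the class of $(y\cdot{}^gy^{-1},g)$.
\end{proof}

\begin{corollary}\label{c:lift}
The class $[c]$ lies in the image of $\Ho(\Gh)\to\Ho(\Ah)$ if and only if $\htau^2\in T_0$,
that is, if and only if $(1-\tau)\zeta\in(1-\tau)X^\vee$.
\end{corollary}

\begin{proof}
The fiber over $[c]$ is nonempty if and only if $\Lm$ is nonempty, that is,
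$\zeta\in\tl_0+X^\vee$. Each of the two conditions is equivalent to this.
\end{proof}

For linear groups, another criterion, in terms of abelianized $\Ho^2$, is due to Borovoi \cite{B93}.

\begin{remark}
Let $\GG$ be connected semisimple, defined as in \cite{BT1} by a diagram involution $\tau$
and a Kac labeling $q$. Then $\zl=0$, and we can take $\htau=\Exp(-x(q))\gamma$ and $\zeta=2x(q)$.
The set $\Km_c$ consists of the Kac labelings $p$ with $2x(p)-2x(q)\in X^\vee$,
the group $\Omega_c=F_c$ acts through $\pr(X^\vee)/\pr(Q^\vee)\subseteq C_0$,
and the cocycle of $p$ is $\Exp(x(p)-x(q))$. In this case Theorem \ref{t:main}(i)
is the main theorem of \cite{BT1}.
\end{remark}

\section{Twisting and functoriality}\label{s:functor}

\begin{subsec}
An $\R$-group and its twist by a cocycle $a$ have the same $\Gamma$-extension,
with the splitting $\gamma$ replaced by $a\gamma$. Thus the twisting bijection
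$\Ho^1(\R,{}_a\GG)\to\Ho^1(\R,\GG)$ is the identity on labelings.

Let $\varphi\colon\Gh\to\Gh'$ be any continuous homomorphism of $\Gamma$-extensions
compatible with the maps to $\Gamma$, for instance one coming from a homomorphism of $\R$-groups.
Fix $c$ with $I_c\ne\varnothing$, and let $c'$ be the chosen representative of the image of $[c]$
in $\Ho(\Ah')$. We mark the objects attached to $c'$ with a prime.
Composing $\varphi$ with conjugation by an element of $G'$ does not change the map
$\varphi_*\colon\Ho(\Gh)\to\Ho(\Gh')$.
\end{subsec}

\begin{lemma}\label{l:position}
After composing $\varphi$ with conjugation by a suitable element of $G'$, we have
$\varphi(T_0)\subseteq T_0'$ and $\varphi(\htau)=\htau'\Exp'(b)$ for some $b\in\tl_0'$.
\end{lemma}

\begin{proof}
Choose $x_0\in\Lm$. The involution $e=\htau\Exp(x_0)$ commutes with $T_0$,
so $T_0\cup eT_0$ is a compact group. We conjugate first so that $\varphi(c)\subseteq c'$,
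and then, by Theorem \ref{t:CMI}, so that $\varphi(T_0\cup eT_0)\subseteq\Kh'$.
By Theorem \ref{t:main} applied to $\Kh'$, a conjugation by an element of $K'$ gives
$\varphi(e)=\htau'\Exp'(x_0')$ with $x_0'\in\tl_0'$.

Both $\varphi(T_0)$ and $T_0'$ are now tori in the compact group $\Zm_{K'}(\varphi(e))$.
The space $\tl_0'$ contains the sum of the positive coroots, so the centralizer of $T_0'$ in $K'$ is $T'$.
Since $\varphi(e)$ acts on $T'$ as $\tau'$, the torus $T_0'$ is maximal in $\Zm_{K'}(\varphi(e))$.
A last conjugation inside this group gives $\varphi(T_0)\subseteq T_0'$.
Put $b=x_0'-d\varphi(x_0)$.
\end{proof}

\begin{theorem}\label{t:functor}
Let $\varphi$ and $b$ be as in Lemma \ref{l:position}.
\begin{enumerate}
\item[\rm(i)] Over $[c]$, the map $\varphi_*$ is induced by the map
\[\varphi_\Km\colon\Kmt_c\to\Kmt_{c'},\qquad x\mapsto\fold'\bigl(b+d\varphi(x)\bigr).\]
\item[\rm(ii)] Let $\tilde\varphi\colon\Gt\to\Gt'$ be the lift of $\varphi$, and put $\eta=\Expt'(b)$.
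The formula
\begin{equation}\label{e:phiN}
(u,g)\mapsto\bigl(\eta\cdot\tilde\varphi(u)\cdot{}^{\varphi(g)}\eta^{-1},\ \varphi(g)\bigr)
\end{equation}
induces a homomorphism $\varphi_\Omega\colon\Ot_c\to\Ot_{c'}$. On the outer terms of \eqref{e:Omega}
it is given by $\pi_1(\varphi)$ and $\pi_0(\varphi)$. The map $\varphi_\Km$ is
$\varphi_\Omega$-equivariant. Under the isomorphisms of Theorem \ref{t:main}, the restriction of
$\varphi_\Omega$ to the stabilizer of $(p,s)$ is the homomorphism
$\pi_0\Zm_G(e)\to\pi_0\Zm_{G'}(\varphi(e))$ induced by $\varphi$, where $e=e(p,s)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\Phi(y)=\eta\,\tilde\varphi(y)$ for $y\in\Gt$. Then $\psi'\circ\Phi=\varphi\circ\psi$,
and $\Phi(\Expt(x))=\Expt'(b+d\varphi(x))$ for $x\in\tl_0$.
By \eqref{e:L}, we have $b+d\varphi(x)\in\Lm'$ for $x\in\Lm$.
Now (i) follows from Proposition \ref{p:orbits}(i).

The map \eqref{e:phiN} is $(\tilde\varphi,\varphi)$ followed by conjugation by $(\eta,1)$
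in $\Gt'\rtimes G'$, so it is a continuous homomorphism.
Since $\htau'=\varphi(\htau)\rho'(\eta)^{-1}$, it maps $\Nt$ to $\Nt'$.
It agrees with $\tilde\varphi$ on $\Pi$, because $\Pi'$ is central, and it covers $\varphi$.
The map $\Phi$ is equivariant for it, and hence so is $\varphi_\Km$.
Under the isomorphisms of Lemma \ref{l:cover}, the homomorphism
$\Stab_{\Nt}(y)\to\Stab_{\Nt'}(\Phi(y))$ is the restriction of $\varphi$.
Finally, for $y=\Expt(x)$ the points $\Phi(y)$ and $\Expt'(\varphi_\Km(x))$ differ by an element
of the identity component of $\Nt'$. Conjugation by this element identifies their stabilizers
and is trivial on $\Ot_{c'}$. This proves (ii).
\end{proof}

\begin{subsec}
The map $\fold$ can be computed on the diagram. Let $x\in\Lm$ have the integer labels
$p_\beta=2x^\sss_\beta$. As long as some $p_\beta$ is negative, replace
\[p_\alpha\quad\text{by}\quad p_\alpha-\frac{2(\alpha,\beta)}{(\beta,\beta)}\,p_\beta
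\qquad\text{for all }\alpha\in\St .\]
This is the reflection in the wall $x_\beta=0$. It brings $x^\sss$ strictly closer to a fixed
interior point of $\Delta$. The orbits of $\Waff$ are discrete, so the process stops, and it stops
at $\fold(x)$.

For example, take the principal homomorphism from $\mathbf{SO}_3$ to the compact group of type
$\mathsf G_2$, whose labels satisfy $p_0+3p_1+2p_2=2$. The labeling $(1,1)$ goes to
\[(-3,1,1)\to(3,1,-2)\to(1,-1,2)\to(1,1,-1)\to(0,0,1).\]
\end{subsec}

\begin{subsec}
Let $\YY$ be a real homogeneous space of an algebraic $\R$-group $\GG'$.
The group $\Gh'=G'\rtimes\Gamma$ acts on $\YY(\C)$. Choose any complex point $o$.
Since $G'$ is transitive, the stabilizer $\Gh\subseteq\Gh'$ of $o$ is a $\Gamma$-extension.
Let $\varphi$ be its inclusion into $\Gh'$.
For an earlier method of finding real points, based on $\Ho^2$, see Borovoi \cite{B21}.
\end{subsec}

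\begin{corollary}\label{c:hom}
The $\GG'(\R)$-orbits in $\YY(\R)$ correspond bijectively to the classes
$[x]\in\bigsqcup_c\Kmt_c/\Ot_c$ such that $\varphi_\Km(x)$ represents the neutral element
of $\Ho^1(\R,\GG')$. Each orbit is open and closed in $\YY(\R)$, and its number of
connected components is the index of $\varphi_\Omega\bigl(\Stab_{\Ot_c}(x)\bigr)$ in
$\Stab_{\Ot_{c'}}(\varphi_\Km(x))$.
\end{corollary}

\begin{proof}
For $g\in G'$, the point $g^{-1}o$ is real if and only if $e=g\gamma g^{-1}$ lies in $\Gh$.
The set of such $g$ is a union of double cosets $Gg\,\GG'(\R)$.
These double cosets correspond to the $\GG'(\R)$-orbits in $\YY(\R)$, and also to the
classes in $\Ho(\Gh)$ that are $G'$-conjugate to $\gamma$.
The orbits are open, because the orbit maps are submersions.
The orbit of $g^{-1}o$ is homeomorphic to $\Zm_{G'}(e)/\Zm_G(e)$, whose components are the cosets of
the image of $\pi_0\Zm_G(e)$ in $\pi_0\Zm_{G'}(e)$. Apply Theorems \ref{t:main} and \ref{t:functor}.
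\end{proof}

\section{A mass formula}\label{s:mass}

\begin{subsec}
In this section $\GG$ is algebraic, and we use the choices of Subsection \ref{ss:datum}.
For a Kac labeling $p$, let $W_p$ be the stabilizer of $x(p)$ in $\Waff$.
It is the Weyl group of the subdiagram of $\Dt$ formed by the vertices with label $0$,
and it embeds into $W_0$. The positive integer $d(p)=\#W_0/\#W_p$ is invariant under
diagram automorphisms. We may therefore write $d(a)=d(p)$ for a cocycle $a$ cohomologous to $a(p,s)$.
\end{subsec}

\begin{theorem}\label{t:mass}
For any algebraic $\R$-group $\GG$ we have
\[
\sum_{[a]\in\Ho^1(\R,\GG)}\frac{d(a)}{\#\pi_0({}_a\GG(\R))}
=\frac1{\#A}\sum_{c}2^{\tr(c\,|\,X^\vee)},
\]
where $c$ runs over all elements of $I(\Ah)$ satisfying the condition of Corollary \ref{c:lift}.
\end{theorem}

For a connected reductive group this amounts to counting the cohomology of a fundamental torus
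by the Weyl group orbits of \cite{B88}.

\begin{proof}
Let a group $B$ act on a set with finitely many orbits and finite stabilizers,
and let $w$ be an invariant function on this set. Its \emph{mass} is the sum of
$w(x)/\#\Stab_B(x)$ over the orbits. Counting double cosets shows that restricting the action
to a subgroup of finite index multiplies the mass by the index.

Fix $c$ with $\Lm\ne\varnothing$, and put $X^\vee_\tau=X^\vee/(1-\tau)X^\vee$.
The group $B=X^\vee_\tau\rtimes W_0$ acts on $\Lm$, with $\nu\in X^\vee$ acting by translation
by $\pr\nu$. As a lattice with involution, $X^\vee$ is a direct sum of $k_+$ copies of $\Z$
with $\tau=1$, of $k_-$ copies of $\Z$ with $\tau=-1$, and of copies of $\Z^2$ on which $\tau$ swaps
the basis vectors; see \cite[Appendix A]{BT2}. Since $\Lm$ is a coset of $\frac12(X^\vee\cap\tl_0)$,
the group $X^\vee_\tau$ has $2^{k_+}$ orbits in $\Lm$, with stabilizers of order $2^{k_-}$.
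As $k_+-k_-=\tr(c\,|\,X^\vee)$, the mass of the function $1$ on $\Lm$ under $B$ is
$2^{\tr(c\,|\,X^\vee)}/\#W_0$.

The involution $\tau$ permutes a basis of $Q^\vee$, so the kernel of $\pr$ on $Q^\vee$ is
$(1-\tau)Q^\vee$. Hence $\pr$ maps the image of $Q^\vee$ in $X^\vee_\tau$ isomorphically onto
$\pr(Q^\vee)$. Since $W_0$ acts trivially on $\Pi$, we get an exact sequence
$1\to\Waff\to B\to\Pi_\tau\to1$. Thus $\Lm/B=\Kmt_c/\Pi_\tau$, and
\[\#\Stab_B(p,s)=\#W_p\cdot\#\Stab_{\Pi_\tau}(p,s).\]
It follows that the mass of $d$ on $\Kmt_c$ under $\Pi_\tau$ is $2^{\tr(c\,|\,X^\vee)}$.
By \eqref{e:Omega}, its mass under $\Ot_c$ is $2^{\tr(c\,|\,X^\vee)}/\#A_c$.
By Theorem \ref{t:main}, this is the contribution of the classes over $[c]$ to the left-hand side.
It remains to note that $c$ has $\#A/\#A_c$ conjugates.
\end{proof}

\begin{corollary}\label{c:bound}
Let $r$ be the dimension of a maximal algebraic torus of $\GG$. Then
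\[\sum_{[a]\in\Ho^1(\R,\GG)}\frac1{\#\pi_0({}_a\GG(\R))}\le2^r,\]
with equality when $\GG$ is a compact torus.
\end{corollary}

\begin{proof}
We have $d(a)\ge1$ and $\#I(\Ah)\le\#A$, so it suffices to show that $\tr(c\,|\,\tl)\le r$.
By Chevalley's theorem, the quotient $J$ of $G^0$ by its largest connected linear subgroup
$G_{\mathrm{aff}}$ is an abelian variety. The map $K\to J$ is surjective on fundamental groups,
so it is surjective, and therefore $T\to J$ is surjective as well.
The element $n_c$ acts on $\Lie J$ antilinearly, hence with real trace $0$.
The kernel of $\tl\to\Lie J$ is the Lie algebra of a compact torus in $G_{\mathrm{aff}}$.
Its dimension is at most $r$, and so is the trace of the involution $c$ on it.
A compact torus has $2^r$ cohomology classes and a connected real locus.
\end{proof}

\begin{corollary}
Let $V$ be an irreducible complex projective variety whose automorphism group has finitely many
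components. Then
\[\sum_{\mathbf V}\frac1{\#\pi_0\Aut_\R(\mathbf V)}\le2^{\dim V},\]
where $\mathbf V$ runs over the isomorphism classes of real forms of $V$.
\end{corollary}

\begin{proof}
If $V$ has a real form, apply Corollary \ref{c:bound} to its automorphism group scheme $\GG$.
The real forms correspond to the classes $[a]$, and their automorphism groups are ${}_a\GG(\R)$;
see \cite[Section III.1]{Serre}. A torus acting faithfully on $V$ has dimension at most $\dim V$.
\end{proof}

One cannot expect a similarly simple formula for $\#\Ho^1(\R,\GG)$ itself.
We identify the center of $\mathbf{SU}_2^n$ with $\mathbb F_2^n$.

\begin{proposition}\label{p:NP}
If $\#\Ho^1(\R,\mathbf{SU}_2^n/F)$ can be computed in polynomial time from a basis of a subspace
$F\subseteq\mathbb F_2^n$, then $\mathrm P=\mathrm{NP}$.
\end{proposition}

\begin{proof}
Let $F^{(k)}\subseteq\mathbb F_2^{kn}$ be obtained from $F$ by repeating each coordinate $k$ times.
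A factor $\mathbf{SU}_2$ has the Kac labelings $(2,0)$, $(0,2)$, $(1,1)$.
The condition of Definition \ref{d:K} says that the factors labeled $(1,1)$ form the support of a
vector of $F^{(k)}$. The group $F^{(k)}$ acts by interchanging $(2,0)$ and $(0,2)$. Hence
\[\#\Ho^1(\R,\mathbf{SU}_2^{kn}/F^{(k)})=\sum_{u\in F}\frac{(2^k)^{\,n-|u|}}{\#F_u},\]
where $|u|$ is the number of nonzero coordinates of $u$, and $F_u$ is the projection of $F$
to the remaining coordinates. This is a polynomial in $2^k$ of degree at most $n$.
Its values for $k=1,\dots,n+1$ give its coefficients, and these tell for which $w$ there is $u\in F$
with $|u|=w$. That problem is NP-complete by Berlekamp, McEliece, and van Tilborg \cite{BMT}.
\end{proof}

\section{Examples: disconnected groups of type $\mathsf E_7$}\label{s:example}

\begin{subsec}
Let $\mathbf E_7$ be the compact simply connected group of type $\mathsf E_7$, with center $\{\pm1\}$.
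Its Kac labelings $q^{(1)},\dots,q^{(6)}$ are listed in \cite[Section 15]{BT1}.
The labelings $q^{(1)},q^{(2)},q^{(4)},q^{(5)}$ are \emph{even}, which means that $2x(p)\in Q^\vee$,
and $q^{(3)},q^{(6)}$ are \emph{odd}. A coweight $\omega\in P^\vee\smallsetminus Q^\vee$ acts by the
symmetry $p\mapsto p^*$ of the diagram. This symmetry interchanges $q^{(1)}$ with $q^{(2)}$
and $q^{(4)}$ with $q^{(5)}$, and it fixes the odd labelings.
The values of $d$ on $q^{(1)},\dots,q^{(6)}$ are $1,1,56,63,63,72$.
\end{subsec}

\begin{subsec}
Let $B$ be a finite group with trivial Galois action and a central element $z$ of order $2$.
Consider $\GG=(\mathbf E_7\times B)/\langle(-1,z)\rangle$, for which $A=B/\langle z\rangle$.
Let $c=h\gamma$ with $h^2=1$, and take $\htau=n_h\gamma$ with $n_h\in B$. Here $\Omega_c=A_c$.

If $n_h^2=z$, then $\Km_c$ consists of the odd labelings, and we get two classes.
If $n_h^2=1$, then $\Km_c$ consists of the even labelings. By Proposition \ref{p:action},
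an element $h'\in A_c$ acts by $p\mapsto p^*$ if $n_{h'}n_hn_{h'}^{-1}=zn_h$, and trivially otherwise.
We get two classes if $n_h$ is conjugate to $zn_h$ in $B$, and four if it is not. Therefore
\[\#\Ho^1(\R,\GG)=2\,\#\Ho^1(\R,B)+2k,\]
where $k$ is the number of conjugacy classes of elements $h\in A$ with $n_h^2=z$.
\end{subsec}

\begin{subsec}
Let $\mathbf J$ be the real elliptic curve $\C/(\Z\lambda_1+\Z\lambda_2)$, with $\lambda_1$ real
and $\lambda_2$ purely imaginary. Consider
\[\GG=\bigl((\mathbf E_7\times\mathbf J)/\langle(-1,\lambda_1/2)\rangle\bigr)\rtimes\langle\iota\rangle,\]
where the involution $\iota$ acts trivially on $\mathbf E_7$ and by $-1$ on $\mathbf J$.
This group is neither connected nor linear. We have $\zl=\C$, $f=0$, and
\[X^\vee=Q^\vee+\Z\lambda_2+\Z\nu,\qquad\text{where }\nu=\omega+\lambda_1/2 .\]
There are two components $c$ to consider. In both cases $\iota$ acts by $(p,s)\mapsto(p,-s)$.

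For $c=\gamma$ we have $\Lambda=\Z\lambda_1$, and $\Omega_c\simeq(\Z/2\Z)^3$ is generated by
$\lambda_2$, $\nu$, and $\iota$. The set $\Km_c$ consists of the pairs with $p$ even and
$s\in\{0,\lambda_1/2\}$, and the pairs with $p$ odd and $s=\pm\lambda_1/4$.
The element $\lambda_2$ acts trivially, and $\nu$ acts by $(p,s)\mapsto(p^*,s+\lambda_1/2)$.
There are six orbits, each with stabilizer $(\Z/2\Z)^2$.

For $c=\iota\gamma$ we have $\Lambda=\Z\lambda_2$, and $\Omega_c\simeq(\Z/2\Z)^2$ is generated by
$\nu$ and $\iota$. The set $\Km_c$ consists of the pairs with $p$ even and $s\in\{0,\lambda_2/2\}$,
and $\nu$ acts by $(p,s)\mapsto(p^*,s)$. There are four orbits, each with stabilizer $\Z/2\Z$.

Thus $\#\Ho^1(\R,\GG)=10$. Six of the twisted groups have four real components,
and the other four have two. The mass formula reads
\[\frac{1+1+63+63+56+72}{4}+\frac{1+1+63+63}{2}=\frac{2^7+2^7}{2}.\]
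\end{subsec}

\end{document}
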